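# Interpolation of Morrey and Related Smoothness Spaces without the Proportionality Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article computes the Calderón product of two arbitrary Morrey spaces. Its quasi-norm is given by a closed formula involving a fractional maximal function. This leads to a description of the spaces produced by the $\pm$-method from every couple of Triebel–Lizorkin-type spaces and every couple of Besov–Morrey spaces, in the full quasi-Banach range and without the restriction $\tau_0p_0=\tau_1p_1$. For these two scales and for the Besov-type scale, all couples whose interpolation space stays in the scale are determined. For Besov-type spaces, the answer shows that a published formula requires an additional hypothesis.

## 1 Introduction

This article concerns the interpolation of Morrey spaces, and of smoothness spaces built on them, when no relation between the parameters of the two spaces is assumed.

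Let $\mathcal Q$ be the set of dyadic cubes in $\mathbb R^n$. For $0<p\le u\le\infty$, the *Morrey space* $\mathcal M^u_p$ consists of the measurable functions $f$ with
$$
\|f\|_{\mathcal M^u_p}:=\sup_{P\in\mathcal Q}|P|^{1/u-1/p}\|f\|_{L_p(P)}<\infty .
$$
Thus $\mathcal M^p_p=L_p$ and $\mathcal M^\infty_p=L_\infty$. Throughout, $\Theta\in(0,1)$. Whenever a couple of spaces is given, we put
$$
\Big(s,\tau,\frac1p,\frac1q,\frac1u\Big):=(1-\Theta)\Big(s_0,\tau_0,\frac1{p_0},\frac1{q_0},\frac1{u_0}\Big)+\Theta\Big(s_1,\tau_1,\frac1{p_1},\frac1{q_1},\frac1{u_1}\Big).
$$

Stampacchia [St] showed in 1964 that operators with values in Morrey spaces can be interpolated. Ruiz and Vega [RV] and Blasco, Ruiz and Vega [BRV] found that this fails for operators defined on Morrey spaces. Lemarié-Rieusset [LR] then proved, for $1<p_i\le u_i<\infty$, that Calderón's second complex method yields $\mathcal M^u_p$ exactly when
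$$
p_0/u_0=p_1/u_1. \tag{1.1}
$$
Under (1.1), Lu, Yang and Yuan [LYY] obtained the same space from the $\pm$-method $\langle\cdot,\cdot,\Theta\rangle$.

For smoothness spaces, the main result is due to Yuan, Sickel and Yang [YSY, Theorem 2.12] and builds on [FJ] and [YYZ]. It asserts that
$$
\langle A^{s_0,\tau_0}_{p_0,q_0},A^{s_1,\tau_1}_{p_1,q_1},\Theta\rangle=A^{s,\tau}_{p,q}\qquad\text{if }\ \tau_0p_0=\tau_1p_1,\quad A\in\{B,F\}, \tag{1.2}
$$
and that the analogous formula for the Besov–Morrey spaces $\mathcal N^s_{u,p,q}$ holds under (1.1). The two restrictions agree when $\tau_i=1/p_i-1/u_i$.

The later descriptions of complex interpolation spaces in [HS], [HNS] and [ZHS] also assume (1.1). For general parameters, Mastyło and Sawano [MS] studied the second complex spaces and showed, for a wide class of Morrey couples, that the $K$-method does not describe them. Berezhnoi [Be] examined when the Calderón product of global Morrey spaces is again of Morrey type. Two questions remain:

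- What are the interpolation spaces if (1.1) fails? Zhuo, Hovemann and Sickel list this among the open problems of [ZHS].
- For which couples does the interpolation space belong to the original scale, possibly with other parameters?

We answer the first question on $\mathbb R^n$ for Morrey spaces in Theorems 2.2 and 2.10. Theorem 2.5 answers it for the $\pm$-method applied to Triebel–Lizorkin-type and Besov–Morrey spaces. The quasi-norms are computed from $f$ alone, with no infimum over factorizations or decompositions. We know of no earlier formula of this kind for general parameters.

Theorem 2.7 answers the second question for all three smoothness scales. The same argument shows that (1.2) with $A=B$ is false in general (Corollary 2.8). For Besov-type couples whose interpolation space leaves the scale, we do not obtain a closed formula in general.

### Plan of the article

Section 2 states the results, arranged by interpolation method. Section 3 contains the proofs in the same order. The smoothness spaces are defined in the Appendix, which also lists the known facts (A1)–(A5) used in the proofs.

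### Notation

All function spaces are defined on $\mathbb R^n$. We write $\mathcal Q_j$ for the set of dyadic cubes of side length $2^{-j}$ and put $\mathcal Q^*:=\bigcup_{j\ge0}\mathcal Q_j$. The lower left corner of $Q$ is $x_Q$. The letter $M$ denotes the Hardy–Littlewood maximal operator, and $a_+:=\max\{a,0\}$. The index $i$ runs over $\{0,1\}$. Constants implied by $\lesssim$ and $\asymp$ depend only on the fixed parameters. Equalities of spaces include equivalence of quasi-norms.

## 2 The interpolation spaces

### 2.1 The Calderón product

Let $X_0,X_1$ be quasi-Banach lattices of functions on the same $\sigma$-finite measure space. Their *Calderón product* $X_0^{1-\Theta}X_1^\Theta$ is defined by the quasi-norm
$$
\inf\big\{\|f_0\|_{X_0}^{1-\Theta}\|f_1\|_{X_1}^{\Theta}:\ |f|\le f_0^{1-\Theta}f_1^\Theta\ \text{a.e.},\ 0\le f_i\in X_i\big\}.
$$
For $h\ge0$, we use the dyadic fractional maximal function
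$$
M_\lambda h(x):=\sup_{x\in R\in\mathcal Q}|R|^{-\lambda}\int_Rh(y)\,dy .
$$

**Definition 2.1.** Let $0<p_i\le u_i<\infty$ and $\lambda_i:=1-p_i/u_i$. Suppose that $\lambda_0\le\lambda_1$, and put
$$
\gamma:=\frac{\Theta p_0}{(1-\Theta)p_1}.
$$
The space $\mathcal W=\mathcal W^{u_0,u_1,\Theta}_{p_0,p_1}$ consists of all measurable $f$ such that, with $0\cdot\infty:=0$,
$$
\|f\|_{\mathcal W}:=\sup_{P\in\mathcal Q}\left\{\frac1{|P|^{\lambda_0}}\int_P|f|^p\,\big[M_{\lambda_1}(|f|^p)\big]^{\gamma}\,dx\right\}^{(1-\Theta)/p_0}<\infty .
$$

The assumption $\lambda_0\le\lambda_1$ only fixes the numbering. Every construction considered here is unchanged if the two spaces are interchanged and $\Theta$ is replaced by $1-\Theta$.

**Theorem 2.2.** *With the parameters of Definition 2.1, let $X:=(\mathcal M^{u_0}_{p_0})^{1-\Theta}(\mathcal M^{u_1}_{p_1})^{\Theta}$. Then $X=\mathcal W$ and*
$$
\|f\|_X\le\|f\|_{\mathcal W}\le(1+e)^{(1-\Theta)/p_0}\|f\|_X .
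$$

**Remark 2.3.** (i) Hölder's inequality gives $X\hookrightarrow\mathcal M^u_p$. If (1.1) holds, then $\lambda_0=\lambda_1=1-p/u$ and $M_{\lambda_1}(|f|^p)\le\|f\|^p_{\mathcal M^u_p}$. Hence $\mathcal W=\mathcal M^u_p$ in that case, as proved in [LYY].

(ii) If the first space is $L_{p_0}$, the condition defining $\mathcal W$ becomes
$$
\int_{\mathbb R^n}|f|^p\,[M_{\lambda_1}(|f|^p)]^\gamma\,dx<\infty .
$$
This case is close in spirit to the interpolation between finite measures and Carleson measures by Amar and Bonami [AB]. Dividing a measure by its maximal function, as we do in the proof, is a familiar device in the theory of Carleson embeddings and trace inequalities. The point here is that one such division respects both Morrey conditions on all cubes simultaneously.

### 2.2 The $\pm$-method

Let $(X_0,X_1)$ be a quasi-Banach couple. Following Gustavsson and Peetre [GP], an element $a$ belongs to $\langle X_0,X_1,\Theta\rangle$ if $a=\sum_{k\in\mathbb Z}a_k$ in $X_0+X_1$, with $a_k\in X_0\cap X_1$ and
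$$
\Big\|\sum_{k\in J}\varepsilon_k2^{k(i-\Theta)}a_k\Big\|_{X_i}\le C \tag{2.1}
$$
for all finite $J\subset\mathbb Z$ and all $|\varepsilon_k|\le1$. The infimum of the constants $C$ is a complete quasi-norm. The method has the interpolation property for linear operators [GP, Proposition 6.1].

Call a quasi-Banach function lattice $X$ *admissible* if it has the following two properties:

- For some $r>0$, every finite family satisfies $\|(\sum|f_k|^r)^{1/r}\|_X\le(\sum\|f_k\|_X^r)^{1/r}$.
- If $0\le f_k\uparrow f$ and $\sup_k\|f_k\|_X<\infty$, then $f\in X$ and $\|f\|_X=\sup_k\|f_k\|_X$ (the Fatou property).

Morrey spaces, their vector-valued versions and the sequence spaces of the Appendix are admissible, by Minkowski's inequality and monotone convergence. The next statement is essentially Nilsson's theorem [Ni]. We include a short proof.

**Proposition 2.4.** *If $X_0$ and $X_1$ are admissible, then $\langle X_0,X_1,\Theta\rangle=X_0^{1-\Theta}X_1^\Theta$.*

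In particular, $\langle\mathcal M^{u_0}_{p_0},\mathcal M^{u_1}_{p_1},\Theta\rangle=\mathcal W$. The following is our main result.

**Theorem 2.5.** *Let $p_i,u_i$ and $\mathcal W$ be as in Definition 2.1. Let $\tau_i:=1/p_i-1/u_i$, $s_i\in\mathbb R$ and $q_i\in(0,\infty]$.*

(i) *The space $\langle F^{s_0,\tau_0}_{p_0,q_0},F^{s_1,\tau_1}_{p_1,q_1},\Theta\rangle$ consists of all $f\in\mathcal S'$ such that*
$$
\Big\|\Big(\sum_{j\ge0}2^{jsq}|\varphi_j*f|^q\Big)^{1/q}\Big\|_{\mathcal W}<\infty ,
$$
*and this expression is an equivalent quasi-norm.*

(ii) *The space $\langle\mathcal N^{s_0}_{u_0,p_0,q_0},\mathcal N^{s_1}_{u_1,p_1,q_1},\Theta\rangle$ consists of all $f\in\mathcal S'$ such that*
$$
\Big(\sum_{j\ge0}2^{jsq}\|\varphi_j*f\|_{\mathcal W}^q\Big)^{1/q}<\infty ,
$$
*and this expression is an equivalent quasi-norm.*

(iii) *With $\tilde p:=p_0/(1-\Theta)$ and $\tilde u:=u_0/(1-\Theta)$,*
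$$
\langle F^{s_0,\tau_0}_{p_0,q_0},F^{s_1}_{\infty,q_1},\Theta\rangle=F^{s,(1-\Theta)\tau_0}_{\tilde p,q},\qquad
\langle\mathcal N^{s_0}_{u_0,p_0,q_0},B^{s_1}_{\infty,q_1},\Theta\rangle=\mathcal N^s_{\tilde u,\tilde p,q}.
$$

**Remark 2.6.** By (A1), every $F^{s,\tau}_{p,q}$ with $\tau p\ge1$ is a space $F^\sigma_{\infty,r}$, and every $\mathcal N^s_{\infty,p,q}$ equals $B^s_{\infty,q}$. So the only couples in these two scales not covered by Theorem 2.5 are the classical ones, for which
$$
\langle A^{s_0}_{\infty,q_0},A^{s_1}_{\infty,q_1},\Theta\rangle=A^s_{\infty,q},\qquad A\in\{B,F\}.
$$
For $A=F$ this is in [FJ, Theorem 8.5], as is the first formula of (iii) when $\tau_0=0$. For $A=B$ it is contained in Lemma 3.2 below. Under (1.1), parts (i) and (ii) reduce to the corresponding assertions of [YSY, Theorem 2.12].

Call a triple $(\tau,p,q)$ *of Hölder type* if $\tau>1/p$, or if $\tau=1/p$ and $q=\infty$. For such a triple, $B^{s,\tau}_{p,q}=B^{s+n(\tau-1/p)}_{\infty,\infty}$.

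**Theorem 2.7.** *Let $s_i\in\mathbb R$, $\tau_i\in[0,\infty)$, $p_i,q_i\in(0,\infty]$ and $u_i\in[p_i,\infty]$.*

(i) *Let $p_0,p_1<\infty$. Then $\langle F^{s_0,\tau_0}_{p_0,q_0},F^{s_1,\tau_1}_{p_1,q_1},\Theta\rangle$ is a Triebel–Lizorkin-type space if and only if $\tau_0p_0=\tau_1p_1$ or $\max_i\tau_ip_i\ge1$.*

(ii) *The space $\langle\mathcal N^{s_0}_{u_0,p_0,q_0},\mathcal N^{s_1}_{u_1,p_1,q_1},\Theta\rangle$ is a Besov–Morrey space if and only if $\max_iu_i=\infty$ or (1.1) holds.*

(iii) *The space $\langle B^{s_0,\tau_0}_{p_0,q_0},B^{s_1,\tau_1}_{p_1,q_1},\Theta\rangle$ is a Besov-type space if and only if one of the following holds:*

- (a) *one of the triples $(\tau_i,p_i,q_i)$ is of Hölder type;*
- (b) $\tau_0=\tau_1=0$;
- (c) *$p_0,p_1<\infty$, $\ \tau_0p_0=\tau_1p_1$ and $p_0/q_0=p_1/q_1$.*

*In cases (b) and (c), the space is $B^{s,\tau}_{p,q}$. If $(\tau_1,p_1,q_1)$ is of Hölder type, it is*
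$$
B^{\,s+\Theta n(\tau_1-1/p_1),\ (1-\Theta)\tau_0}_{p_0/(1-\Theta),\ q_0/(1-\Theta)} .
$$

**Corollary 2.8.** *Let $p_0,p_1<\infty$ and $0<\tau_0p_0=\tau_1p_1\le1$. Then*
$$
\langle B^{s_0,\tau_0}_{p_0,q_0},B^{s_1,\tau_1}_{p_1,q_1},\Theta\rangle=B^{s,\tau}_{p,q}\quad\Longleftrightarrow\quad p_0/q_0=p_1/q_1 .
$$

**Remark 2.9.** For example, $\langle B^{0,1/2}_{1,1},B^{0,1/2}_{1,\infty},\tfrac12\rangle\ne B^{0,1/2}_{1,2}$. Thus [YSY, Theorem 2.12(i)] with $A=B$ needs the additional hypothesis $p_0/q_0=p_1/q_1$ in this range. So does the product formula for the sequence spaces $b^{s,\tau}_{p,q}$, quoted from [YYZ] in [YSY, Proposition 2.7]. Neither result is used below.

### 2.3 The Peetre–Gagliardo method and the complex methods

We rely on three known facts.

- The Peetre–Gagliardo space $\langle X_0,X_1\rangle_\Theta$ is the closure of $X_0\cap X_1$ in $\langle X_0,X_1,\Theta\rangle$; see [Ni] or [YSY, Proposition 2.20].
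- For Banach function lattices, the first complex space $[X_0,X_1]_\Theta$ is the closure of $X_0\cap X_1$ in $X_0^{1-\Theta}X_1^\Theta$ [Sh].
- For Banach function lattices with the Fatou property, the second complex space $[X_0,X_1]^\Theta$ equals $X_0^{1-\Theta}X_1^\Theta$; see [Ca, 13.6] and [Lo].

For $f\in\mathcal W$, put $\rho_f:=|f|^{p_1-p}M_{\lambda_1}(|f|^p)$ on $\{f\ne0\}$, and define
$$
\mathcal W^\#:=\Big\{f\in\mathcal W:\ \lim_{K\to\infty}\big\|f\chi_{\{\rho_f\notin[1/K,K]\}}\big\|_{\mathcal W}=0\Big\}.
$$

**Theorem 2.10.** *Let the parameters be as in Definition 2.1. Then $\langle\mathcal M^{u_0}_{p_0},\mathcal M^{u_1}_{p_1}\rangle_\Theta=\mathcal W^\#$. If $p_0,p_1\ge1$, then also*
$$
[\mathcal M^{u_0}_{p_0},\mathcal M^{u_1}_{p_1}]_\Theta=\mathcal W^\#
\qquad\text{and}\qquad
[\mathcal M^{u_0}_{p_0},\mathcal M^{u_1}_{p_1}]^\Theta=\mathcal W .
$$

**Remark 2.11.** (i) Under (1.1), Hakim and Sawano [HS] described the first complex space by truncating $|f|$. The definition of $\mathcal W^\#$ follows their idea.

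(ii) The proofs of Theorems 2.5 and 2.7 and of Corollary 2.8 use the $\pm$-method only through its interpolation property and Proposition 2.4. If all $p_i,q_i\ge1$, these results therefore hold for $[\cdot,\cdot]^\Theta$ as well.

### 2.4 The interpolation property

Suppose that a linear operator is bounded from $\mathcal M^{u_i}_{p_i}$ to $Y_i$ for $i\in\{0,1\}$, where $(Y_0,Y_1)$ is a quasi-Banach couple. By Theorem 2.2 and Proposition 2.4, it is bounded from $\mathcal W$ to $\langle Y_0,Y_1,\Theta\rangle$. For $Y_i=L_{q_i}$ the target is $L_q$. Thus the Riesz–Thorin statement disproved in [BRV] becomes true when $\mathcal M^u_p$ is replaced by $\mathcal W$. Theorem 2.5 gives the corresponding conclusions for operators on smoothness spaces.

## 3 Proofs

### 3.1 Proofs of results in Subsection 2.1

#### Proof of Theorem 2.2

Write $h:=|f|^p$ and $\Phi:=M_{\lambda_1}h$. Put
$$
\eta:=\Theta p/p_1,\qquad\lambda:=(1-\eta)\lambda_0+\eta\lambda_1 .
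$$
Then $1-\eta=(1-\Theta)p/p_0$, $\gamma=\eta/(1-\eta)$ and
$$
\lambda\le\lambda_1,\qquad\lambda+\gamma(\lambda-\lambda_1)=\lambda_0. \tag{3.1}
$$

*Step 1.* Let $f\in\mathcal W$. Since $h\Phi^\gamma$ is locally integrable, $\Phi<\infty$ a.e. on $\{h>0\}$. Also $\Phi>0$ a.e. on this set, because $h=0$ a.e. on the union of the dyadic cubes over which its integral vanishes. Define
$$
f_0:=(h\Phi^\gamma)^{1/p_0},\qquad f_1:=(h/\Phi)^{1/p_1} \tag{3.2}
$$
on $\{h>0\}$, and $f_0=f_1:=0$ elsewhere. Then $|f|=f_0^{1-\Theta}f_1^\Theta$ and $\|f_0\|^{1-\Theta}_{\mathcal M^{u_0}_{p_0}}=\|f\|_{\mathcal W}$.

Let $P\in\mathcal Q$ satisfy $\int_Ph>0$. On $P$ we have $\Phi\ge|P|^{-\lambda_1}\int_Ph$. Hence this integral is finite and $\int_Pf_1^{p_1}\le|P|^{\lambda_1}$. The last inequality is trivial if $\int_Ph=0$. Therefore $\|f_1\|_{\mathcal M^{u_1}_{p_1}}\le1$ and $\|f\|_X\le\|f\|_{\mathcal W}$.

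*Step 2.* Suppose that $|f|\le f_0^{1-\Theta}f_1^\Theta$ with $\|f_i\|_{\mathcal M^{u_i}_{p_i}}\le1$. Put $g_i:=f_i^{p_i}$. Then $h\le g_0^{1-\eta}g_1^\eta$, and for every $R\in\mathcal Q$,
$$
\int_Rg_i\le|R|^{\lambda_i},\qquad\int_Rh\le|R|^\lambda, \tag{3.3}
$$
where the second estimate follows from Hölder's inequality.

Let $d\nu:=g_1\,dx$. Let $w:=h/g_1$ where $g_1>0$, and $w:=0$ elsewhere. Then $h\,dx=w\,d\nu$ and $w^{1+\gamma}g_1\le g_0$. Fix $P\in\mathcal Q$, and for $x\in P$ put
$$
w^*(x):=\sup_{x\in R\subset P,\ R\in\mathcal Q}\frac1{\nu(R)}\int_Rw\,d\nu ,
$$
where cubes with $\nu(R)=0$ contribute $0$.

A dyadic cube $R$ containing $x\in P$ either lies in $P$ or contains $P$. In the first case, $|R|^{-\lambda_1}\int_Rh\le w^*(x)$ by (3.3). In the second case, (3.1) and (3.3) give
$$
|R|^{-\lambda_1}\int_Rh\le|R|^{\lambda-\lambda_1}\le|P|^{\lambda-\lambda_1}.
$$
Consequently,
$$
\int_Ph\Phi^\gamma\,dx\le\int_Pw\,(w^*)^\gamma\,d\nu+|P|^{\gamma(\lambda-\lambda_1)}\int_Ph\,dx .
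$$
The last term is at most $|P|^{\lambda_0}$, again by (3.1) and (3.3). Hölder's inequality and Doob's maximal inequality in $L_{1+\gamma}(P,\nu)$ give
$$
\int_Pw\,(w^*)^\gamma\,d\nu\le\Big(1+\frac1\gamma\Big)^\gamma\int_Pw^{1+\gamma}\,d\nu\le e\int_Pg_0\,dx\le e|P|^{\lambda_0}.
$$
Thus $\|f\|_{\mathcal W}\le(1+e)^{(1-\Theta)/p_0}$. The functional $\|\cdot\|_{\mathcal W}$ is homogeneous of degree $p(1+\gamma)(1-\Theta)/p_0=1$, so the theorem follows. ∎

### 3.2 Proofs of results in Subsection 2.2

#### Proof of Proposition 2.4

Let $|a|\le g_0^{1-\Theta}g_1^\Theta$ with $\|g_i\|_{X_i}\le1$. Put $D_k:=\{a\ne0,\ 2^k\le g_1/g_0<2^{k+1}\}$ and $a_k:=a\chi_{D_k}$. Then
$$
2^{k(i-\Theta)}|a_k|\le2g_i\chi_{D_k}.
$$
The sets $D_k$ are disjoint, so (2.1) holds with $C=2$. Moreover,
$$
\sum_{k<-K}|a_k|\le2^{1-K\Theta}g_0,\qquad\sum_{k>K}|a_k|\le2^{1-K(1-\Theta)}g_1 .
$$
Hence $\sum a_k$ converges to $a$ in $X_0+X_1$.

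Conversely, let $a=\sum a_k$ satisfy (2.1) with $C=1$. By Khintchine's inequality, $\max_{k\in J}|c_k|^r$ is at most a constant times the average of $|\sum_{k\in J}\pm c_k|^r$ over all choices of signs. Admissibility therefore shows that $g_i:=\sup_k2^{k(i-\Theta)}|a_k|$ satisfies $\|g_i\|_{X_i}\lesssim1$. A subsequence of the partial sums converges to $a$ almost everywhere. Hence
$$
|a|\le\sum_{k\in\mathbb Z}\min\{2^{k\Theta}g_0,\,2^{k(\Theta-1)}g_1\}\lesssim g_0^{1-\Theta}g_1^\Theta .\qquad∎
$$

#### Proof of Theorem 2.5

We begin with a standard fact on mixed quasi-norms; compare [Ca, 13.6].

**Lemma 3.1.** *If $X=X_0^{1-\Theta}X_1^\Theta$, then*
$$
X_0(\ell^{s_0}_{q_0})^{1-\Theta}X_1(\ell^{s_1}_{q_1})^\Theta=X(\ell^s_q),\qquad
\ell^{s_0}_{q_0}(X_0)^{1-\Theta}\ell^{s_1}_{q_1}(X_1)^\Theta=\ell^s_q(X).
$$

*Proof.* Multiplying by $2^{js_i}$, we may assume $s_i=0$. Both embeddings from left to right follow from Hölder's inequality.

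For the converse, put $\kappa_i:=q/q_i$ if $q<\infty$, and $\kappa_i:=1$ if $q=\infty$. Then $(1-\Theta)\kappa_0+\Theta\kappa_1=1$. Let $\{h_j\}$ have quasi-norm less than $1$ in the space on the right. Vanishing terms are assigned zero factors.

In the first case, $G:=\|\{h_j\}\|_{\ell_q}\le g_0^{1-\Theta}g_1^\Theta$ with $\|g_i\|_{X_i}\le1$. Take $g^i_j:=(|h_j|/G)^{\kappa_i}g_i$.

In the second case, $|h_j|\le2\|h_j\|_X\,g_{0,j}^{1-\Theta}g_{1,j}^\Theta$ with $\|g_{i,j}\|_{X_i}\le1$. Take $g^i_j:=2\|h_j\|_X^{\kappa_i}g_{i,j}$.

In both cases $|h_j|\le(g^0_j)^{1-\Theta}(g^1_j)^\Theta$, and each factor has quasi-norm at most $2$. ∎

**Lemma 3.2.** *Let $0<p_i\le u_i\le\infty$ and $X:=(\mathcal M^{u_0}_{p_0})^{1-\Theta}(\mathcal M^{u_1}_{p_1})^\Theta$. Then*
$$
\langle\mathcal N^{s_0}_{u_0,p_0,q_0},\mathcal N^{s_1}_{u_1,p_1,q_1},\Theta\rangle=\{f\in\mathcal S':\ \{\varphi_j*f\}_j\in\ell^s_q(X)\}.
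$$
*If $u_0,u_1<\infty$, the same holds with $\mathcal E$ and $X(\ell^s_q)$ in place of $\mathcal N$ and $\ell^s_q(X)$.*

*Proof.* Let $A_i$ be the two function spaces and $a_i$ their sequence spaces. Let $Y_i$ be $\ell^{s_i}_{q_i}(\mathcal M^{u_i}_{p_i})$ in the first case and $\mathcal M^{u_i}_{p_i}(\ell^{s_i}_{q_i})$ in the second. By Lemma 3.1, the lattice in the statement is $Y:=Y_0^{1-\Theta}Y_1^\Theta$.

The linear map $f\mapsto\{\varphi_j*f\}_j$ is bounded from $A_i$ to $Y_i$. By Proposition 2.4, it is bounded from $\langle A_0,A_1,\Theta\rangle$ to $Y$.

Conversely, let $f\in\mathcal S'$ satisfy $|\varphi_j*f|\le(g^0_j)^{1-\Theta}(g^1_j)^\Theta$ with $\|g^i\|_{Y_i}\le1$. Choose $0<r<\min\{p_0,p_1,q_0,q_1\}$. With $\omega_j$ as in (A5), put
$$
t^i_Q:=|Q|^{1/2}\big[\omega_j*(g^i_j)^r(x_Q)\big]^{1/r},\qquad Q\in\mathcal Q_j .
$$
By (A5) and Hölder's inequality, $|(S_\varphi f)_Q|\lesssim(t^0_Q)^{1-\Theta}(t^1_Q)^\Theta$.

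For $x\in Q$ we have $\omega_j(x_Q-\cdot)\lesssim\omega_j(x-\cdot)$, and hence
$$
|Q|^{-1/2}t^i_Q\lesssim\big[M((g^i_j)^r)(x)\big]^{1/r}.
$$
Thus $\|t^i\|_{a_i}\lesssim1$ by (A4). Proposition 2.4 shows that $S_\varphi f$ has quasi-norm $\lesssim1$ in $\langle a_0,a_1,\Theta\rangle$. By (A2), $f=T_\psi S_\varphi f$ has quasi-norm $\lesssim1$ in $\langle A_0,A_1,\Theta\rangle$. ∎

We now prove the theorem.

*Step 1.* Parts (i) and (ii) follow from Lemma 3.2, Theorem 2.2 and (A1). The second formula in (iii) follows from Lemma 3.2 and
$$
(\mathcal M^{u_0}_{p_0})^{1-\Theta}L_\infty^\Theta=\mathcal M^{\tilde u}_{\tilde p}. \tag{3.4}
$$
This identity holds because $\|g^{1-\Theta}\|_{\mathcal M^{\tilde u}_{\tilde p}}=\|g\|^{1-\Theta}_{\mathcal M^{u_0}_{p_0}}$ for $g\ge0$.

By (A1), (A2) and Proposition 2.4, the first formula in (iii) reduces to
$$
(e^{s_0}_{u_0,p_0,q_0})^{1-\Theta}(b^{s_1,1/q_1}_{q_1,q_1})^\Theta=e^s_{\tilde u,\tilde p,q}. \tag{3.5}
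$$
The weights $|Q|^{-s_i/n-1/2}$ and their geometric mean $|Q|^{-s/n-1/2}$ can be absorbed into the coordinates. The three quasi-norms then become
$$
\|\{t_Q\chi_Q\}\|_{\mathcal M^{u_0}_{p_0}(\ell_{q_0})},\qquad
\|t\|_*:=\sup_{P\in\mathcal Q}\Big(\frac1{|P|}\sum_{Q\subset P}|t_Q|^{q_1}|Q|\Big)^{1/q_1},\qquad
\|\{t_Q\chi_Q\}\|_{\mathcal M^{\tilde u}_{\tilde p}(\ell_q)} .
$$
Here $Q$ runs over $\mathcal Q^*$, and $\|t\|_*=\sup_Q|t_Q|$ if $q_1=\infty$. Fix $0<r<\min\{p_0,q_0,q_1\}$.

*Step 2.* Let $|t|\le(t^0)^{1-\Theta}(t^1)^\Theta$, with both factors of quasi-norm at most $1$. We use large subsets of cubes, as in [FJ, Section 5]. If $q_1=\infty$, let $E_Q:=Q$. Otherwise let
$$
E_Q:=\Big\{x\in Q:\ \sum_{R\subset Q}(t^1_R)^{q_1}\chi_R(x)\le2\Big\}.
$$
Chebyshev's inequality gives $|E_Q|\ge|Q|/2$. Considering the largest $Q\in\mathcal Q^*$ with $x\in E_Q$, if there is one, we obtain $\|\{t^1_Q\chi_{E_Q}(x)\}\|_{\ell_{q_1}}\le2^{1/q_1}$. Hölder's inequality now yields
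$$
\|\{t_Q\chi_{E_Q}(x)\}\|_{\ell_q}\le2^{\Theta/q_1}\|\{t^0_Q\chi_Q(x)\}\|_{\ell_{q_0}}^{1-\Theta}.
$$
The right side has quasi-norm $\lesssim1$ in $\mathcal M^{\tilde u}_{\tilde p}$. Since $|t_Q|\chi_Q\lesssim[M(|t_Q|^r\chi_{E_Q})]^{1/r}$, (A4) gives the embedding from left to right in (3.5).

*Step 3.* Let $\|\{t_Q\chi_Q\}\|_{\mathcal M^{\tilde u}_{\tilde p}(\ell_q)}\le1$. By Lemma 3.1 and (3.4), $|t_Q|\chi_Q\le(g^0_Q)^{1-\Theta}(g^1_Q)^\Theta$, where
$$
\|g^0\|_{\mathcal M^{u_0}_{p_0}(\ell_{q_0})}+\|g^1\|_{L_\infty(\ell_{q_1})}\lesssim1 .
$$
Put $t^i_Q:=\big(|Q|^{-1}\int_Q(g^i_Q)^r\big)^{1/r}$. Hölder's inequality gives $|t|\le(t^0)^{1-\Theta}(t^1)^\Theta$.

Since $t^0_Q\chi_Q\lesssim[M((g^0_Q)^r)]^{1/r}$, the quasi-norm of $t^0$ is $\lesssim1$ by (A4). If $q_1<\infty$, Jensen's inequality gives
$$
\sum_{Q\subset P}(t^1_Q)^{q_1}|Q|\le\int_P\sum_Q(g^1_Q)^{q_1}\,dx\lesssim|P| .
$$
Thus $\|t^1\|_*\lesssim1$, which is immediate if $q_1=\infty$. This proves (3.5) and Theorem 2.5. ∎

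#### Proof of Theorem 2.7

We first normalize the Besov-type sequence spaces. For an arbitrary triple $(\tau,p,q)$, let $\mathbf b(\tau,p,q)$ be the space of sequences on $\mathcal Q^*$ with finite quasi-norm
$$
\sup_{P\in\mathcal Q}\big\|\{c_j(P)\}_{j\ge0}\big\|_{\ell_q},\qquad
c_j(P):=\Big\|\big\{(|Q|/|P|)^\tau t_Q\big\}_{Q\in\mathcal Q_j,\ Q\subset P}\Big\|_{\ell_p}.
$$
With $\sigma:=s+n(\tau-1/p)$ and any $c>0$, the definitions give
$$
\|t\|_{b^{s,\tau}_{p,q}}=\big\|\{|Q|^{-\sigma/n-1/2}t_Q\}\big\|_{\mathbf b(\tau,p,q)},\qquad
\big\||t|^c\big\|_{\mathbf b(\tau,p,q)}=\|t\|^c_{\mathbf b(\tau/c,cp,cq)}. \tag{3.6}
$$
Every unit vector has quasi-norm $1$, and $\|t\|_{\ell_\infty}\le\|t\|_{\mathbf b(\tau,p,q)}$. For $P\in\mathcal Q_m$ and $j\ge m$ we have $c_j(P)\le2^{-n(j-m)(\tau-1/p)}\|t\|_{\ell_\infty}$. Hence $\mathbf b(\tau,p,q)=\ell_\infty$ for triples of Hölder type.

**Lemma 3.3.** *There are finitely supported sequences, depending only on the parameters indicated, whose quasi-norms in the spaces $\mathbf b(\tau,p,q)$ behave as follows. The constants are independent of $L,N\in\mathbb N$.*

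(I) *For $\beta\in[0,1]$ there are sets $E=E(\beta,L)\subset\mathcal Q_0$ with $\|\chi_E\|\asymp2^{nL(\beta/p-\tau)_+}$.*

(II) *Let $\beta\in(0,1]$ and $\kappa\ge0$, or let $\beta=\kappa=0$. There are sets $E=E(\beta,\kappa,N)\subset\mathcal Q^*$ with*
$$
\|\chi_E\|\asymp N^{(1/q-\kappa/p)_+}\ \text{ if }\tau=\beta/p,\qquad\|\chi_E\|\asymp1\ \text{ if }\tau>\beta/p .
$$

(III) *For $\alpha\ge0$ there are sequences $t=t(\alpha,N)$ with $\|t\|=N^{1/q}$ whenever $1/p-\tau=\alpha$.*

Sparse sets were used for related counterexamples in [RV], [BRV] and [LR]. Family (II) spreads such sets over many levels in order to detect $q$.

*Proof.* (I) Let $m:=\lfloor\beta L\rfloor$. Take the unit cubes whose lower left corners lie in $2^{L-m}\mathbb Z^n\cap[0,2^L)^n$. For $0\le l\le L$, the largest number of them in a dyadic cube of side length $2^l$ is $2^{n(l-L+m)_+}$. Larger cubes do not increase the supremum. The function $l\mapsto(l-L+m)_+/p-l\tau$ is convex, so its maximum on $[0,L]$ is $(m/p-L\tau)_+$.

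(II) If $\beta=\kappa=0$, take the cubes $[0,2^{-k})^n$, $1\le k\le N$. The quasi-norm is $N^{1/q}$ for $\tau=0$, and is bounded by a geometric series for $\tau>0$.

If $\beta>0$, choose integers $j_1,\dots,j_N$ increasing so fast that the numbers
$$
l_k:=\big\lfloor\beta j_k-\kappa n^{-1}\log_2N\big\rfloor
$$
satisfy $0\le l_1\le j_1<l_2\le j_2<\dots<l_N\le j_N$. For every $k$ and every $R\in\mathcal Q_{l_k}$ contained in $[0,1)^n$, put one cube of $\mathcal Q_{j_k}$ contained in $R$ into $E$.

It suffices to consider $P\in\mathcal Q_m$ with $P\subset[0,1)^n$. Levels with $j_k<m$ contribute nothing. At most one $k$ satisfies $l_k<m\le j_k$, and for it $c_{j_k}(P)\le1$. If $m\le l_k$, then $\beta\le1$ gives
$$
c_{j_k}(P)=2^{-n\tau(j_k-m)}2^{n(l_k-m)/p}\le N^{-\kappa/p}\,2^{-n(\tau-\beta/p)(j_k-m)} .
$$
For $m=0$ this inequality can be reversed up to the factor $2^{n/p}$. Taking $\ell_q$ quasi-norms and using $\|\chi_E\|\ge1$ proves both assertions.

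(III) Let $t_Q:=|Q|^\alpha$ if $Q\subset[0,1)^n$ and $Q\in\mathcal Q_j$ with $1\le j\le N$. Let $t_Q:=0$ otherwise. For $P\in\mathcal Q_m$ contained in $[0,1)^n$, each nonzero $c_j(P)$ equals $2^{-nm\alpha}$. The supremum is attained at $m=0$. ∎

For the given couple, write $\|\cdot\|_i$ for the quasi-norm of $\mathbf b(\tau_i,p_i,q_i)$. Let $Z$ be the Calderón product of these two spaces. Hölder's inequality and the trivial factorization give
$$
\|t\|_{\mathbf b(\tau,p,q)}\le\|t\|_Z\le\|t\|_0^{1-\Theta}\|t\|_1^\Theta . \tag{3.7}
$$
If $\chi_E\le(t^0)^{1-\Theta}(t^1)^\Theta$, then $\chi_E\le\|t^1\|_1^{\Theta/(1-\Theta)}t^0$, because $\|t^1\|_{\ell_\infty}\le\|t^1\|_1$. This and the symmetric argument show that
$$
\|\chi_E\|_Z\ge\max\big\{\|\chi_E\|_0^{1-\Theta},\ \|\chi_E\|_1^\Theta\big\}. \tag{3.8}
$$
In particular, if $\|\chi_E\|_1\asymp1$, then $\|\chi_E\|_Z\asymp\|\chi_E\|_0^{1-\Theta}$, and likewise with the roles interchanged.

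*Step 1. Sufficiency.* In (i) and (ii), this follows from Theorem 2.5 and Remarks 2.3(i) and 2.6. Case (b) of (iii) is Lemma 3.2 with $u_i=p_i$, since $L_{p_0}^{1-\Theta}L_{p_1}^\Theta=L_p$.

In case (c), take the factors $t^i:=|t|^{p/p_i}$. Then (3.6) and (3.7) give $Z=\mathbf b(\tau,p,q)$.

If $(\tau_1,p_1,q_1)$ is of Hölder type, the second space is $\ell_\infty$. By (3.6),
$$
Z=\mathbf b\big((1-\Theta)\tau_0,\ p_0/(1-\Theta),\ q_0/(1-\Theta)\big).
$$
In both cases, Proposition 2.4, (3.6) and (A2) yield the stated function space.

*Step 2. Reduction of necessity to sequences.* Suppose that $\langle A_0,A_1,\Theta\rangle=A'$, where $A'$ belongs to the scale in question and has primed parameters. Even if this is only an equality of sets, the quasi-norms are equivalent by the closed graph theorem. Interpolating the operators $U$ and $V$ of (A3) and using Proposition 2.4, we obtain
$$
\|t\|_{a_0^{1-\Theta}a_1^\Theta}\asymp\|Ut\|_{\langle A_0,A_1,\Theta\rangle}\asymp\|Ut\|_{A'}\asymp\|t\|_{a'} \tag{3.9}
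$$
for all finitely supported $t$.

In Steps 2–5 we treat (iii) and assume that (a), (b) and (c) all fail. In particular, $\tau_i\le1/p_i$. By (A1) we may also assume that $\tau'\le1/p'$. Testing (3.9) on unit vectors gives $\sigma'=\sigma$, so
$$
\|t\|_Z\asymp\|t\|_{\mathbf b(\tau',p',q')}. \tag{3.10}
$$
For family (I) with $\beta=1$, both bounds in (3.7) are $\asymp2^{nL(1/p-\tau)}$. This gives the first of the relations
$$
1/p'-\tau'=1/p-\tau,\qquad1/q'\ge1/q . \tag{3.11}
$$
The second then follows from family (III) and the left inequality in (3.7).

*Step 3. One of the $p_i$ is infinite.* Say $p_1=\infty$. Then $\tau_1=0$ and $q_1<\infty$. Since (b) fails, $\tau_0>0$, and hence $p_0<\infty$.

For family (II) with $\beta=\kappa=0$ we have $\|\chi_E\|_0\asymp1$, so $\|\chi_E\|_Z\asymp N^{\Theta/q_1}$. By (3.10), $\tau'=0$ and $1/q'=\Theta/q_1$. Now (3.11) forces $q_0=\infty$.

Family (I) with $\beta=\tau_0p_0>0$ is bounded in both spaces, hence in $Z$. Since $\tau'=0$, this forces $p'=\infty$. Then (3.11) gives $\tau_0=1/p_0$. Thus $(\tau_0,p_0,q_0)$ is of Hölder type, a contradiction.

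From now on $p_0,p_1<\infty$. We put $\lambda_i:=\tau_ip_i$ and may assume that $\lambda_0\le\lambda_1\le1$. Family (I), together with (3.7), (3.8) and (3.10), gives
$$
\Big(\frac\beta{p'}-\tau'\Big)_+=
\begin{cases}(1-\Theta)(\beta/p_0-\tau_0),&\lambda_0\le\beta\le\lambda_1,\\[2pt]
\beta/p-\tau,&\lambda_1\le\beta\le1.\end{cases} \tag{3.12}
$$

*Step 4. The case $\lambda_0<\lambda_1$.* The first line of (3.12) gives $1/p'=(1-\Theta)/p_0$ and $\tau'=(1-\Theta)\tau_0$. If $\lambda_1<1$, the second line gives $p'=p$. This is impossible because $p_1<\infty$.

If $\lambda_1=1$, then $q_1<\infty$. Use family (II) with $\beta=\lambda_0$ and $\kappa=0$. It is bounded in the second space, so $\|\chi_E\|_Z\asymp N^{(1-\Theta)/q_0}$. Since $\tau'=\beta/p'$, we obtain $1/q'=(1-\Theta)/q_0<1/q$. This contradicts (3.11).

*Step 5. The case $\lambda_0=\lambda_1=:\lambda$.* Since (b) and (c) fail, $\lambda>0$, and we may assume that $p_0/q_0>p_1/q_1$. If $\lambda<1$, then (3.12) gives $p'=p$ and $\tau'=\tau$. If $\lambda=1$, then (3.11) gives $\tau'=1/p'$. In both cases $\tau'=\lambda/p'$.

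Use family (II) with $\beta=\lambda$ and $p_1/q_1<\kappa<p_0/q_0$. It is bounded in the second space. Hence, for all these $\kappa$,
$$
(1/q'-\kappa/p')_+=(1-\Theta)(1/q_0-\kappa/p_0).
$$
It follows that $1/p'=(1-\Theta)/p_0$ and $1/q'=(1-\Theta)/q_0$. If $\lambda<1$, the first identity contradicts $p'=p$. If $\lambda=1$, then $q_1<\infty$, and the second identity contradicts (3.11). This proves (iii).

*Step 6. Necessity in (i) and (ii).* In (ii), put $\tau_i:=1/p_i-1/u_i$ and $\tau':=1/p'-1/u'$. If the stated conditions fail, we may assume that $p_0,p_1<\infty$ and $\tau_0p_0<\tau_1p_1<1$.

On sequences supported in $\mathcal Q_0$, the quasi-norm of $f^{s,\tau}_{p,q}$ equals that of $\mathbf b(\tau,p,q)$. The same is true of $n^s_{u,p,q}$ with $\tau=1/p-1/u$. In a Calderón factorization of such a sequence, the factors can be restricted to $\mathcal Q_0$. Thus (3.9) implies (3.10) for these sequences.

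Family (I) is supported in $\mathcal Q_0$, so (3.12) holds. Its two lines give $1/p'=(1-\Theta)/p_0$ and $p'=p$, a contradiction. ∎

#### Proof of Corollary 2.8

Sufficiency is case (c) of Theorem 2.7. For necessity, suppose that $p_0/q_0>p_1/q_1$. With $\eta=\Theta p/p_1$, put
$$
\kappa:=p/q=(1-\eta)\,p_0/q_0+\eta\,p_1/q_1<p_0/q_0 .
$$
Take family (II) with this $\kappa$ and $\beta=\tau_0p_0=\tau p$. Then $\|\chi_E\|_{\mathbf b(\tau,p,q)}\asymp1$, whereas (3.8) gives
$$
\|\chi_E\|_Z\gtrsim N^{(1-\Theta)(1/q_0-\kappa/p_0)}\to\infty .
$$
By (3.6), this rules out (3.9) with $A'=B^{s,\tau}_{p,q}$. ∎

### 3.3 Proofs of results in Subsection 2.3

#### Proof of Theorem 2.10

Let $\Delta:=\mathcal M^{u_0}_{p_0}\cap\mathcal M^{u_1}_{p_1}$. By Theorem 2.2, Proposition 2.4 and the facts recalled in Subsection 2.3, it suffices to show that $\mathcal W^\#$ is the closure of $\Delta$ in $\mathcal W$.

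For $f\in\mathcal W$, the factors $f_i\in\mathcal M^{u_i}_{p_i}$ of (3.2) can be written as
$$
f_0=|f|\rho_f^{\gamma/p_0},\qquad f_1=|f|\rho_f^{-1/p_1}.
$$
Hence $f\chi_{\{1/K\le\rho_f\le K\}}\in\Delta$. So $\mathcal W^\#$ is contained in the closure of $\Delta$.

Conversely, let $g\in\Delta$ and $v:=\min\{|f|,|g|\}$. Then
$$
v\chi_{\{\rho_f>K\}}\le\big(K^{-\gamma/p_0}f_0\big)^{1-\Theta}|g|^\Theta,\qquad
v\chi_{\{\rho_f<1/K\}}\le|g|^{1-\Theta}\big(K^{-1/p_1}f_1\big)^\Theta .
$$
By Theorem 2.2, both functions tend to $0$ in $\mathcal W$ as $K\to\infty$. Since $|f|\le|f-g|+v$, we obtain
$$
\limsup_{K\to\infty}\big\|f\chi_{\{\rho_f\notin[1/K,K]\}}\big\|_{\mathcal W}\lesssim\|f-g\|_{\mathcal W}.
$$
If $f$ lies in the closure of $\Delta$, the right side can be made arbitrarily small. ∎

## 4 Appendix – Function spaces

### 4.1 Definitions

Fix $\varphi_0,\varphi\in\mathcal S$ such that

- $\widehat{\varphi_0}$ is supported in $\{|\xi|\le2\}$ and has no zero in $\{|\xi|\le5/3\}$;
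- $\widehat\varphi$ is supported in $\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$.

Put $\varphi_j:=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$. For a lattice $X$ and a sequence of functions $g=\{g_j\}_{j\ge0}$, let
$$
\|g\|_{X(\ell^s_q)}:=\big\|\,\|\{2^{js}g_j\}_j\|_{\ell_q}\big\|_X,\qquad
\|g\|_{\ell^s_q(X)}:=\big\|\{2^{js}\|g_j\|_X\}_j\big\|_{\ell_q}.
$$
For $s=0$ we omit the superscript and allow any countable index set.

Let $s\in\mathbb R$, $\tau\ge0$, $p,q\in(0,\infty]$ and $u\in[p,\infty]$. For $f\in\mathcal S'$ put $g_j:=\varphi_j*f$. For $P\in\mathcal Q_m$, let $g^P_j:=g_j\chi_P$ if $j\ge m$, and $g^P_j:=0$ otherwise. The *Triebel–Lizorkin–Morrey*, *Besov–Morrey*, *Triebel–Lizorkin-type* and *Besov-type* spaces are defined, respectively, by
$$
\|f\|_{\mathcal E^s_{u,p,q}}:=\|g\|_{\mathcal M^u_p(\ell^s_q)}\quad(u<\infty),\qquad
\|f\|_{\mathcal N^s_{u,p,q}}:=\|g\|_{\ell^s_q(\mathcal M^u_p)},
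$$
$$
\|f\|_{F^{s,\tau}_{p,q}}:=\sup_{P\in\mathcal Q}\frac{\|g^P\|_{L_p(\ell^s_q)}}{|P|^{\tau}}\quad(p<\infty),\qquad
\|f\|_{B^{s,\tau}_{p,q}}:=\sup_{P\in\mathcal Q}\frac{\|g^P\|_{\ell^s_q(L_p)}}{|P|^{\tau}}.
$$
They are quasi-Banach spaces, continuously embedded in $\mathcal S'$ and independent of the choice of $\varphi_0,\varphi$.

The sequence spaces $e^s_{u,p,q}$, $n^s_{u,p,q}$, $f^{s,\tau}_{p,q}$ and $b^{s,\tau}_{p,q}$ consist of sequences $t=\{t_Q\}_{Q\in\mathcal Q^*}$. Their quasi-norms are the same four expressions with $g_j:=\sum_{Q\in\mathcal Q_j}|Q|^{-1/2}t_Q\chi_Q$.

### 4.2 Known results used in the proofs

Below, $A$ is any of the four function spaces and $a$ is its sequence space.

**(A1) Coincidences** (see [YSY10] and [YSY, Propositions 5.2 and 5.5]). One has
$$
F^{s,1/p-1/u}_{p,q}=\mathcal E^s_{u,p,q}\quad(u<\infty),\qquad F^{s,1/p}_{p,q}=F^s_{\infty,q}=B^{s,1/q}_{q,q},
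$$
$$
\mathcal N^s_{p,p,q}=B^{s,0}_{p,q}=B^s_{p,q},\qquad\mathcal N^s_{\infty,p,q}=B^s_{\infty,q}.
$$
For triples of Hölder type, $B^{s,\tau}_{p,q}$ and $F^{s,\tau}_{p,q}$ both equal $B^\sigma_{\infty,\infty}=F^\sigma_{\infty,\infty}$, where $\sigma=s+n(\tau-1/p)$.

**(A2) The $\varphi$-transform** ([FJ], [YSY10, Chapter 2], [ST], [Wa]). Put $(S_\varphi f)_Q:=|Q|^{1/2}\varphi_j*f(x_Q)$ for $Q\in\mathcal Q_j$, $j\ge0$. There is a synthesis operator $T_\psi t=\sum_Qt_Q\psi_Q$, independent of $A$, such that $T_\psi S_\varphi f=f$ for all $f\in\mathcal S'$. The maps $S_\varphi:A\to a$ and $T_\psi:a\to A$ are bounded.

**(A3) Wavelets** ([LSUYY], [Sa]; see [YSY, Propositions 5.8 and 5.11]). For any finite collection of spaces $A$, there are common bounded linear operators $U:a\to A$ and $V:A\to a$ with $VU=\mathrm{id}$. They are the synthesis and analysis operators of one sufficiently smooth, compactly supported orthonormal wavelet.

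**(A4) Maximal inequality** ([TX]). If $0<r<\min\{p,q\}$, the map $\{g_j\}\mapsto\{[M(|g_j|^r)]^{1/r}\}$ is bounded on $\ell^s_q(\mathcal M^u_p)$. If $u<\infty$, it is also bounded on $\mathcal M^u_p(\ell^s_q)$.

**(A5) Band-limited functions** ([DHR, Appendix]). Let $r>0$, $j\ge0$ and $\omega_j(x):=2^{jn}(1+2^j|x|)^{-n-1}$. If $g\in\mathcal S'$ and $\operatorname{supp}\widehat g\subset\{|\xi|\le2^{j+1}\}$, then $|g|^r\le C\,\omega_j*|g|^r$ everywhere, with $C$ depending only on $r$ and $n$.
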